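\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hext}{\mathrm{H}^{\mathrm{ext}}_q}
\newcommand{\Hdeg}{\mathbb{H}}
\newcommand{\cow}[1]{\lambda_{#1}^{\vee}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\aand}{\qquad\text{and}\qquad}

\title{On the monodromy of the mirabolic Harish--Chandra $\mathcal D$--module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

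\begin{abstract}
We give a short proof of the theorems of Toledano Laredo and Walters on the
monodromy of the mirabolic Harish--Chandra $\mathcal D$--module, which cover all
parameters in rank 1 and the complement of a codimension 2 set in higher rank.
Both follow from one statement valid in every rank: the monodromy is determined
by the exponentiated parameters and by one sign for each reducibility hyperplane
through the given point. The signs are found with Liouville's theorem. No shift
operators or hypergeometric connection formulae are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $H\subset SL_n(\IC)$ be the diagonal torus, $\h$ its Lie algebra and
$W=\mathfrak S_n$. Among the mirabolic $\mathcal D$--modules on $SL_n(\IC)\times\IC^n$
\cite{GG}, Finkelberg and Ginzburg singled out an analogue of the Harish--Chandra
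$\mathcal D$--module, which depends on $\vartheta\in\h^*/W$ and $c\in\IC$ \cite{FG}.
On a dense open set, it is pulled back from a local system on $H_{\mathrm{reg}}/W$.
That local system is given by the trigonometric KZ connection $\nabla^K(\vartheta,k)$,
$k=c-1$, whose fibre is the covariant representation $K_\vartheta$ of the
degenerate affine Hecke algebra.

\subsection{}

Let $\lambda\in\h^*$ lift $\vartheta$, let $\Lambda$ be its exponential in the dual
torus, and set $\Theta=W\Lambda$ and $q=e^{2\pi\ii k}$. The monodromy of
$\nabla^K(\vartheta,k)$ is a module $M(\lambda,k)$ of dimension $|W|$ over the extended
affine Hecke algebra $\Hext$. There are three natural modules to compare it with:
the covariant representations $K(\Theta)$ and $K(\Theta)^-$, and the induced
representation $I(\Lambda)$ (see \ref{ss:AHA}). Finkelberg and Ginzburg conjectured that
$M(\lambda,k)\cong K(\Theta)$ whenever $c$ avoids a certain finite set of
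non--integral rational numbers \cite[Conj.~6.4.1]{FG}.

\subsection{Previous results}

By work of Cherednik \cite[Prop.~3.4]{Ch94} and Kato \cite{Ka}, the conjecture is
true away from the hyperplanes
\[D_{\alpha,m}=\{(\lambda,k)\in\h^*\times\IC\mid k-\lambda(\alpha^\vee)=m\},\]
where $\alpha$ runs over the set $R$ of roots and $m\in\IZ$. We call these hyperplanes
\emph{critical}. Toledano Laredo and Walters \cite{TLW} discovered that the
conjecture is false in general. Their main results are the two theorems below,
and the purpose of this paper is to give a simpler proof of them.

\subsection{Rank 1}\label{th:rank1}

For $n=2$, write $\lambda$ for $\lambda(\alpha^\vee)$, where $\alpha$ is the positive
root, so that $\Lambda=e^{\pi\ii\lambda}$. The algebra $\Hext$ has generators
$T,Y^{\pm1}$ and relations
\begin{equation}\label{eq:rank1}
(T-1)(T+q)=0\aand TY-Y^{-1}T=(1-q)Y.
\end{equation}
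Let $(y,t)$ stand for the one--dimensional module on which $Y=y$ and $T=t$.

\begin{theorem}[{\cite[Thm.~8.1]{TLW}}]
Let $n=2$ and $\Re\lambda\geq0$.
\begin{enumerate}
\item If $\lambda,k\in\IZ$ and $\lambda\geq\max(k,1-k)$, then
$M(\lambda,k)\cong(\Lambda,1)\oplus(\Lambda,-1)$.
\item If $\lambda,k\in\frac12+\IZ$ and $\lambda\geq\max(k,1-k)$, then
$M(\lambda,k)\cong I(-\Lambda)$.
\item If $k+\lambda$ or $k-\lambda$ is a positive integer, $\lambda\notin\frac12+\IZ$,
and we are not in case (1), then $M(\lambda,k)\cong K(\Theta)^-$.
\end{enumerate}
In these three cases $M(\lambda,k)\not\cong K(\Theta)$. In all others
$M(\lambda,k)\cong K(\Theta)$.
\end{theorem}

In \cite{TLW}, case (1) appears with $-\Lambda$ in place of $\Lambda$. This is a
misprint: the eigenvalues of $Y$ are $\Lambda^{\pm1}$, and the computation at
$(\lambda,k)=(1,0)$ in \cite[\S8.8]{TLW} gives $Y=-1=\Lambda$.

\subsection{Higher rank}\label{th:higher}

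Let $P\subset\h^*$ be the weight lattice, and $B\subset\h$ the set of non--empty sums of
pairwise orthogonal coroots. The connection $\nabla^K(\vartheta,k)$ is \emph{resonant}
when $\lambda(\beta)\in\IZ_{\neq0}$ for some $\beta\in B$ (see \ref{ss:Frobenius}), and
$\lambda$ is \emph{affine $k$--regular} when $(\lambda,k)$ lies on no critical
hyperplane \cite[\S5.3]{TLW}. Set
\begin{align*}
E&=W\{\lambda\mid\lambda(\alpha^\vee)\notin\mathbb R_{\leq k}\text{ for all }\alpha\in R_+\},\\
S&=\{\lambda\mid\lambda(\beta)\in\IZ\text{ for exactly one pair }\pm\beta\in B\}.
\end{align*}

We adopt two conventions from \cite[\S\S5.4, 9.4]{TLW}. Two $\Hext$--modules are
\emph{equivalent} if they are isomorphic up to a twist by a character of the centre
of $SL_n(\IC)$. Such a twist does not change the local system on $H_{\mathrm{reg}}/W$.
Also, a KZ connection with $k=0$ has constant coefficients, so it always has a canonical
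solution, and it counts as non--resonant in the conclusion below.

\begin{theorem}[{\cite[Thm.~9.1]{TLW}}]
The module $M(\lambda,k)$ is equivalent to the monodromy of a non--resonant
trigonometric KZ connection in each of the following cases.
\begin{enumerate}
\item $\lambda\in S$ is affine $k$--regular.
\item $k\in\IZ$ and $\lambda\in E$.
\item $k\in\IZ$ and $\lambda\in S$.
\end{enumerate}
The resonant points not covered by (1) lie in a locally finite union of affine
subspaces of codimension 2.
\end{theorem}

The connection we obtain is $\nabla^K$ at a point of $(\lambda,k)+P\times\IZ$. The only
exception is the part of case (2) where $k<0$ and the shifts used in \cite{TLW}
fail their invertibility criterion. That part is treated in \ref{ss:case2}.

\subsection{The monodromy on critical hyperplanes}\label{th:main}

Sort the critical hyperplanes through $(\lambda,k)$ into two classes by setting
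\[\Sigma^+(\lambda,k)=\{\alpha\in R\mid k-\lambda(\alpha^\vee)\in\IZ_{\leq0}\},\qquad
\Sigma^-(\lambda,k)=\{\alpha\in R\mid k-\lambda(\alpha^\vee)\in\IZ_{>0}\}.\]
We deduce Theorems \ref{th:rank1} and \ref{th:higher} from the following.

\begin{theorem}
Let $n\geq2$, let $(\lambda,k)$ be arbitrary, and write $\Sigma^\pm=\Sigma^\pm(\lambda,k)$.
\begin{enumerate}
\item If $\Sigma^-=\emptyset$, then $M(\lambda,k)\cong K(\Theta)$.
\item If $\Sigma^+=\emptyset$, then $M(\lambda,k)\cong K(\Theta)^-$.
\item If $\Sigma^+\subset R_-$ and $\Sigma^-\subset R_+$, then $M(\lambda,k)\cong I(\Lambda)$.
\item If $(\lambda',k')\in(\lambda,k)+P\times\IZ$ and $\Sigma^-(\lambda',k')=\Sigma^-$, then
$M(\lambda',k')$ is equivalent to $M(\lambda,k)$.
\end{enumerate}
\end{theorem}

In rank 1, parts (1)--(3) cover all parameters. In any rank, parts (1) and (2) identify
the monodromy at every point which lies on at most one critical hyperplane.
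This goes beyond Theorem \ref{th:higher}, which does not name the module.

\subsection{Reduction to codimension one}

The proof in \cite{TLW} constructs shift operators in $\lambda$ and $k$, the latter from
the Matsuo and Cherednik isomorphisms with the hypergeometric system. In rank 1 it then
treats five cases, using Kummer's connection matrix and its degenerations.

We argue as follows instead. The modules to be compared depend holomorphically on
$(\lambda,k)$ and are generically isomorphic. There is therefore, locally, a holomorphic
intertwiner between them whose entries have no common factor. If its determinant
vanishes at all, it vanishes on a hypersurface. So we only have to examine general
points of hypersurfaces, and never a point where two degenerations meet. At a general
point of a critical hyperplane, each of our modules is described by a sign.
The sign of the monodromy comes from the fact that a polynomial has non--negative degree.

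Several ingredients are borrowed. The intertwiners of \ref{ss:inter} and their use on
weight spaces are standard \cite{Ka,Lu,Ra}. Lemma \ref{le:off} is an easy case of Kato's
irreducibility criterion, applied as in \cite{Ch94} and \cite[\S7.6]{TLW}. The restriction
to a coordinate axis in \ref{pr:sign M} is the rank one reduction of Heckman--Opdam and
Cherednik \cite{HO,Ch05}, and the link between reducibility and polynomial solutions
is classical for Gauss's equation (see, e.g., \cite{Os}). Comparing two deformations by
reduction to rank one is a familiar strategy in representation theory \cite{AJS,RSVV}.
Etingof and Varchenko \cite[\S\S3--4]{EV} solve the intertwining equations between
families of monodromy representations over a function field, in order to study
shift operators and their poles.

Apart from the facts needed to define the four modules, we use only the Frobenius
method at a regular singularity and basic properties of germs of holomorphic
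functions. No result of \cite{TLW} is used.

\subsection{Outline of the paper}

Section \ref{se:prelim} fixes definitions and conventions. Section \ref{se:families}
shows that a holomorphic family of modules is determined by its signs. Section
\ref{se:signs} computes these signs and proves Theorem \ref{th:main}. Theorems
\ref{th:rank1} and \ref{th:higher} are deduced in Sections \ref{se:rank1} and
\ref{se:higher}. Statements are referred to by the number of their subsection.

\section{Hecke algebras and the KZ connection}\label{se:prelim}

In this section, we define the modules $I(\Lambda)$, $K(\Theta)^\pm$ and $M(\lambda,k)$.

\subsection{The root system}\label{ss:roots}

Let $R=R_+\sqcup R_-\subset\h^*$ be the root system of type $\mathsf A_{n-1}$, with simple
roots $\alpha_i$, simple reflections $s_i$ and fundamental coweights $\cow i$. Let
$Q\subset P$ and $Q^\vee\subset P^\vee$ be the (co)root and (co)weight lattices. The dual torus
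$H^\vee=\operatorname{Hom}(P^\vee,\IC^\times)$ is the group of diagonal matrices of determinant
$1$, whose entries are permuted by $W$. The point $\Lambda=\exp\lambda\in H^\vee$ is given by
$\Lambda(\nu)=e^{2\pi\ii\lambda(\nu)}$.

The set $B$ consists of the non--zero vectors in $\h\subset\IC^n$ with coordinates in
$\{0,\pm1\}$. These are also the non--zero differences $w\cow i-w'\cow i$, where $w,w'\in W$.

\subsection{The extended affine Hecke algebra}\label{ss:AHA}

The algebra $\Hext$ is generated by $\IC P^\vee=\bigoplus_\nu\IC Y^\nu$ and by elements
$T_i$ which satisfy the braid relations and
\begin{equation}\label{eq:AHA}
(T_i-1)(T_i+q)=0,\qquad
T_iY^\nu-Y^{s_i\nu}T_i=(q-1)\frac{Y^{s_i\nu}-Y^\nu}{1-X_i^{-1}},
\end{equation}
where $X_i=Y^{\alpha_i^\vee}$. When $\alpha_i(\nu)=1$, the second relation amounts to
\begin{equation}\label{eq:TYT}
T_iY^{s_i\nu}T_i=qY^\nu.
\end{equation}
The elements $T_w$, $w\in W$, span the finite Hecke algebra $\mathrm H_q$ and are a basis of
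$\Hext$ over $\IC P^\vee$ on either side. The subalgebra $(\IC P^\vee)^W$ is central \cite{Lu}.

Set $c_+=1$ and $c_-=-q$, and identify a sign $\eps=\pm$ with $\pm1$.
The module $I(\Lambda)$ is induced from the character $\Lambda$ of $\IC P^\vee$. It has basis
$\{T_w\bfi\}_{w\in W}$, where $\bfi$ is its generator. The module $K(\Theta)^\eps$ is induced
from the character of $\mathrm H_q\otimes(\IC P^\vee)^W$ given by $T_i\mapsto c_\eps$ and
evaluation at $\Theta$. We denote its generator by $\bfk$, and set $K(\Theta)=K(\Theta)^+$.
As a $\IC P^\vee$--module, $K(\Theta)^\eps$ is the coordinate ring of the scheme--theoretic
fibre of $H^\vee\to H^\vee/W$ over $\Theta$. Since $\IC P^\vee$ is free of rank $|W|$ over its
invariants, this has dimension $|W|$.

\subsection{Intertwiners}\label{ss:inter}

Let $N$ be a finite--dimensional $\Hext$--module and, for $\Gamma\in H^\vee$, let $N[\Gamma]$
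be the corresponding generalised eigenspace of $\IC P^\vee$. By a \emph{weight vector} we
mean a non--zero eigenvector of $\IC P^\vee$. If $v$ is a weight vector of weight $\Gamma$,
then \eqref{eq:TYT} gives
\begin{equation}\label{eq:eigen}
T_iv=c_\eps v\quad\Longrightarrow\quad\Gamma(\alpha_i^\vee)=c_\eps^2/q=q^{-\eps}.
\end{equation}

The subspace $N[\Gamma]+N[s_i\Gamma]$ is stable under $T_i$, because $T_i$ commutes with
$(\IC P^\vee)^{s_i}$. If $\Gamma(\alpha_i^\vee)\neq1$, define an operator on this subspace by
\[\phi_i=T_i-\frac{1-q}{1-X_i^{-1}}.\]
The relations \eqref{eq:AHA} become
\begin{equation}\label{eq:phi}
\phi_iY^\nu=Y^{s_i\nu}\phi_i\aand\phi_i^2=\frac{(qX_i-1)(X_i-q)}{(X_i-1)^2}.
\end{equation}
Thus $\phi_i$ maps $N[\Gamma]$ to $N[s_i\Gamma]$, and does so bijectively if
$\Gamma(\alpha_i^\vee)\neq q^{\pm1}$. It commutes with morphisms of $\Hext$--modules.

\subsection{The trigonometric KZ connection}

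The degenerate affine Hecke algebra $\Hdeg_k$ is generated by $\IC W$ and $S\h$, with
relations $s_i\xi=s_i(\xi)s_i-k\alpha_i(\xi)$ for $\xi\in\h$. Its covariant representation
$K_\vartheta$ is induced from the character of $\IC W\otimes S\h^W$ which is trivial on $W$
and evaluates at $\vartheta$. Since $S\h$ is free of rank $|W|$ over $S\h^W$, we can identify all
the spaces $K_\vartheta$ with $\IC^{|W|}$, in such a way that $W$ and $\h$ act by matrices
which are polynomial in $(\lambda,k)$. If $\lambda$ is regular, the $S\h$--module $K_\vartheta$
is the space of functions on $W\lambda$. Its generator is then $\sum_{\mu\in W\lambda}v_\mu$,
where $v_\mu\neq0$ has weight $\mu$.

Set $\rho_k=\frac k2\sum_{\alpha\in R_+}\alpha$. A finite--dimensional $\Hdeg_k$--module $V$
defines a flat, $W$--equivariant connection \cite{Ch94}. We write it on $\h$, with the
normalisation of \cite[\S4.2]{TLW}:
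\begin{equation}\label{eq:KZ}
\nabla_\xi=\partial_\xi-k\sum_{\alpha\in R_+}\alpha(\xi)\frac{1-s_\alpha}{1-e^{-\alpha}}
+\rho_k(\xi)+\xi.
\end{equation}
Here $s_\alpha$ and $\xi$ act on the fibre $V$. For $V=K_\vartheta$, this is $\nabla^K(\vartheta,k)$.

\subsection{The monodromy representation}\label{ss:monodromy}

The convex sets
\begin{align*}
C&=\{h\in\h\mid\Re\alpha(h)<0\text{ for }\alpha\in R_+\},\\
C_i&=\{h\in\h\mid\Re\alpha(h)<0\text{ for }\alpha\in R_+\setminus\{\alpha_i\},\
-2\pi<\Im\alpha_i(h)<0\}
\end{align*}
avoid the poles of $\nabla$. A flat section $F$ on $C$ therefore extends to $C\cup C_i$.
Define flat sections $Y^\nu F$ and $T_iF$ on $C$ by
\begin{equation}\label{eq:monodromy}
\begin{aligned}
(Y^\nu F)(h)&=e^{-2\pi\ii\rho_k(\nu)}F(h-2\pi\ii\nu)&&\text{for }h\in C,\\
(T_iF)(h)&=s_iF(s_ih)&&\text{for }h\in C\cap s_iC_i.
\end{aligned}
\end{equation}
This is the monodromy action of $\Hext$ (see \cite{Ch94} and \cite[Part~I, \S4.3]{HS}).
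For $V=K_\vartheta$, it defines $M(\lambda,k)$.

Since sign conventions vary, we check that these are the ones which fit \eqref{eq:AHA}.
For $2k\notin\IZ$, flat sections near $\alpha_i=0$ have leading terms $u_+$ or
$\alpha_i^{2k}u_-$, with $s_iu_\pm=\pm u_\pm$. The operator $T_i$ makes a positive half turn
around $\alpha_i=0$, so it multiplies these by $1$ and $-q$. If $\alpha_i(\nu)=1$, then
$h\mapsto h-2\pi\ii s_i\nu$ maps $C_i$ to $s_iC_i$. Hence
$(T_iY^{s_i\nu}T_iF)(h)=e^{-2\pi\ii\rho_k(s_i\nu)}F(h-2\pi\ii\nu)$, which is \eqref{eq:TYT}.

When $k=0$, the flat sections are $h\mapsto e^{-h}v$, $v\in V$. The monodromy is then
$V$ itself, with
\begin{equation}\label{eq:k=0}
T_i=s_i\aand Y^\nu=e^{2\pi\ii\nu}.
\end{equation}

\subsection{Canonical solutions}\label{ss:Frobenius}

We use the Frobenius method in the following standard form
(see \cite{YT} and \cite[Part~I, \S4.2]{HS}).

\begin{theorem}
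Let $d+\sum_jA_j(Z)\,dZ_j/Z_j$ be a flat connection whose coefficients $A_j$ are holomorphic
near $0\in\IC^r$. Assume that it is non--resonant, that is, no two eigenvalues of any
$A_j(0)$ differ by a non--zero integer. Then it has a fundamental solution
$G(Z)\prod_jZ_j^{-A_j(0)}$, where $G$ is holomorphic near $0$ and $G(0)=1$.
\end{theorem}

In the coordinates $Z_j=e^{\alpha_j}$, the connection \eqref{eq:KZ} has this form, with
$A_j(0)=\cow j+\rho_k(\cow j)$. If the set of weights of $V$ is $W\lambda$, then by \ref{ss:roots}
it is non--resonant exactly when $\lambda(\beta)\notin\IZ_{\neq0}$ for all $\beta\in B$.

Suppose that $\lambda(\beta)\notin\IZ$ for all $\beta\in B$. Then $\lambda$ and $\Lambda$ are regular,
and $M(\lambda,k)$ has a basis
\begin{equation}\label{eq:Phi}
\Phi_\mu=e^{-\mu-\rho_k}\,\Psi_\mu(Z),\qquad\mu\in W\lambda,
\end{equation}
where $\Psi_\mu$ is holomorphic near $0$ and $\Psi_\mu(0)=v_\mu$. By \eqref{eq:monodromy},
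$\Phi_\mu$ is a weight vector of weight $\exp\mu$.

\section{Families of representations}\label{se:families}

In this section, we reduce the comparison of two families of $\Hext$--modules to the
general points of the critical hyperplanes.

\subsection{The hyperplane arrangement}

Let $\mathcal A$ be the locally finite arrangement in $\h^*\times\IC$ formed by the critical
hyperplanes, together with the hyperplanes $2k=m$ and $\lambda(\beta)=m$, where $m\in\IZ$ and
$\beta\in B$. It is invariant under translation by $P\times\IZ$. A point is \emph{generic} if
it lies on no member of $\mathcal A$. It is a \emph{general point} of $D\in\mathcal A$ if it lies
on $D$ and on no other member.

\subsection{Families}\label{ss:families}

\begin{definition}
A \emph{family} $N$ assigns to each $x=(\lambda,k)\in\h^*\times\IC$ an $\Hext$--module structure
$N_x$ on $\IC^{|W|}$, such that
\begin{enumerate}
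\item the matrices of $T_i$ and $Y^\nu$ are holomorphic in $x$;
\item the weights of $N_x$, counted with multiplicity, are $w\Lambda$, $w\in W$.
\end{enumerate}
\end{definition}

Condition (2) says that each $f\in\IC P^\vee$ has characteristic polynomial
$\prod_w(t-f(w\Lambda))$. By continuity, it is enough to check it at generic points.

The modules $K(\Theta)^\pm$ form families, via a basis of $\IC P^\vee$ over its invariants.
So do the modules $M(\lambda,k)$, via evaluation at a point of $C$. Here (1) is the holomorphic
dependence of solutions of linear differential equations on parameters, and (2) follows
from \eqref{eq:Phi}. Finally, the modules $I(\Lambda)$ form a family, via the basis $T_w\bfi$.
Indeed, if $\Lambda$ is regular and $w=s_{i_1}\cdots s_{i_r}$ is reduced, then
\begin{equation}\label{eq:triangular}
\phi_{i_1}\cdots\phi_{i_r}\bfi\in T_w\bfi+\sum_{\ell(y)<\ell(w)}\IC\,T_y\bfi
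\end{equation}
is non--zero and has weight $w\Lambda$.

\subsection{Away from the critical hyperplanes}\label{le:off}

\begin{lemma}
Suppose that $x$ lies on at most one member of $\mathcal A$, and on no critical hyperplane.
Then, for any family $N$, the module $N_x$ is irreducible and isomorphic to $I(\Lambda)$.
\end{lemma}

\begin{proof}
Let $L\subset N_x$ be a non--zero submodule. For $\Gamma\in W\Lambda$ we have
$\Gamma(\alpha_i^\vee)\neq q^{\pm1}$. So either $s_i\Gamma=\Gamma$, or $\phi_i$ is a bijection
$L[\Gamma]\to L[s_i\Gamma]$. Hence the spaces $L[\Gamma]$, $\Gamma\in W\Lambda$, have a common
dimension $d\geq1$. If $\Lambda$ is regular, this gives $L=N_x$.

Otherwise, exactly two entries of $\Lambda$ coincide. Then $W\Lambda$ has $|W|/2$ elements,
and one of them satisfies $\Gamma(\alpha_1^\vee)=1$. The space $L[\Gamma]$ is stable under $T_1$,
and by \eqref{eq:eigen} it cannot be a line. So $d\geq2$, and again $L=N_x$.

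Thus $N_x$ is irreducible. A weight vector of weight $\Lambda$ gives a surjection
$I(\Lambda)\to N_x$, and the two modules have the same dimension.
\end{proof}

\subsection{The sign of a family}\label{le:on}

Let $x$ be a general point of $D_{\alpha,m}$, and $N$ a family. Then $q^2\neq1$, the weight
spaces $N_x[w\Lambda]$ are $|W|$ distinct lines, and $\alpha$ is the only root such that
$\Lambda(\alpha^\vee)=q$. For a weight vector $v$ of weight $w\Lambda$, \eqref{eq:eigen} therefore reads
\begin{equation}\label{eq:which root}
T_iv=c_\eps v\quad\Longrightarrow\quad w^{-1}\alpha_i=-\eps\alpha.
\end{equation}

\begin{definition}
The family $N$ has \emph{sign $\eps$ along $D_{\alpha,m}$} if, for every general point $x$ of
$D_{\alpha,m}$ and every $i$, no weight vector $v\in N_x$ satisfies $T_iv=c_\eps v$.
\end{definition}

\begin{lemma}
Suppose that $N$ and $N'$ both have sign $\eps$ along $D_{\alpha,m}$, and let $x$ be a general
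point of $D_{\alpha,m}$. Then any non--zero morphism $J\colon N_x\to N'_x$ is invertible.
\end{lemma}

\begin{proof}
Let $\Gamma\in W\Lambda$. It suffices to show that $J$ vanishes on the line $N_x[\Gamma]$ if and
only if it vanishes on $N_x[s_i\Gamma]$. This holds as soon as $\phi_i$ maps the weight space
of $\Gamma$ bijectively to that of $s_i\Gamma$ in both modules, which is automatic if
$\Gamma(\alpha_i^\vee)\neq q^{\pm1}$. In the remaining case, we may exchange $\Gamma$ and $s_i\Gamma$
so that $\Gamma(\alpha_i^\vee)=q^{-\eps}$. Then $\phi_i$ acts on the weight space of $\Gamma$ as
$T_i-c_\eps$, which is non--zero in both modules by assumption.
\end{proof}

\subsection{Comparison of families}\label{th:compare}

The ring $\mathcal O$ of germs of holomorphic functions at a point is a unique factorisation
domain. Moreover, if $f\in\mathcal O$ is irreducible and $g\in\mathcal O$ vanishes on the zero set
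of $f$, then $f$ divides $g$ \cite[Ch.~0, \S1]{GH}.

\begin{theorem}
Let $x_0\in\h^*\times\IC$. If the families $N$ and $N'$ have a common sign along each critical
hyperplane through $x_0$, then $N_{x_0}\cong N'_{x_0}$.
\end{theorem}

\begin{proof}
Take germs at $x_0$. The condition that a matrix $J$ intertwine the actions of the
generators $T_i,Y^{\cow i}$ on $N$ and $N'$ is a finite homogeneous linear system over $\mathcal O$.
By Lemma \ref{le:off}, it has a non--zero solution at every generic point. Its minors of size
$|W|^2$ therefore vanish identically, and it has a non--zero solution $J$ over the fraction
field of $\mathcal O$. Rescale $J$ so that its entries lie in $\mathcal O$ and have no common factor.

Suppose that $\det J(x_0)=0$, and let $f\in\mathcal O$ be an irreducible germ dividing $\det J$.
Some entry of $J$ is not divisible by $f$. Among the linear equations of the members of
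$\mathcal A$ through $x_0$, at most one is divisible by $f$. Let $g$ be the product of that entry
and of those equations which are not divisible by $f$. Since $f$ does not divide $g$, there are
points $x$ arbitrarily close to $x_0$ with $f(x)=0$ and $g(x)\neq0$.

At such a point, $J(x)\colon N_x\to N'_x$ is neither zero nor invertible. But $x$ lies on at most
one member of $\mathcal A$, and that member contains $x_0$. This contradicts Lemma \ref{le:off}
or Lemma \ref{le:on}. Hence $J(x_0)$ is an isomorphism.
\end{proof}

\section{Computation of the signs}\label{se:signs}

In this section, we find the signs of the four families of \ref{ss:families}, and prove
Theorem \ref{th:main}.

\subsection{The covariant and induced representations}\label{pr:sign KI}

\begin{proposition}\hfill
\begin{enumerate}
\item The family $K(\Theta)^\eps$ has sign $\eps$ along every critical hyperplane.
\item The family $I(\Lambda)$ has sign $\eps$ along $D_{\alpha,m}$ if $\eps\alpha\in R_-$.
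\end{enumerate}
\end{proposition}

\begin{proof}
We work at a general point of $D_{\alpha,m}$.

(1) Decompose the generator into weight components, $\bfk=\sum_{\Gamma\in W\Lambda}v_\Gamma$.
None of them is zero, since $\bfk$ is cyclic for $\IC P^\vee$. By \ref{ss:inter}, the equation
$T_i\bfk=c_\eps\bfk$ implies that $T_i$ multiplies each $v_\Gamma+v_{s_i\Gamma}$ by $c_\eps$.
If $T_iv_\Gamma=c_\eps v_\Gamma$, the same therefore holds for $v_{s_i\Gamma}$. By \eqref{eq:eigen},
both $\Gamma(\alpha_i^\vee)$ and its inverse then equal $q^{-\eps}$, contradicting $q^2\neq1$.

(2) Suppose that $T_iv=c_\eps v$ for a weight vector $v$ of weight $w\Lambda$. Then $\phi_iv$ is
a multiple of $v$ lying in a different weight space, so $\phi_iv=0$. On the other hand,
$w^{-1}\alpha_i=-\eps\alpha$ is positive by \eqref{eq:which root}. Thus $\ell(s_iw)>\ell(w)$, and
\eqref{eq:triangular} shows that $\phi_iv\neq0$.
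\end{proof}

\subsection{The monodromy representation}\label{pr:sign M}

\begin{proposition}
Along $D_{\alpha,m}$, the family $M$ has sign $+$ if $m\leq0$, and sign $-$ if $m>0$.
\end{proposition}

\begin{proof}
At a general point of $D_{\alpha,m}$, the weight vectors are the multiples of the solutions
\eqref{eq:Phi}. Suppose that $T_i\Phi_\mu=c_\eps\Phi_\mu$. We have to show that $m>0$ if $\eps=+$,
and that $m\leq0$ if $\eps=-$. Set $l=\mu(\alpha_i^\vee)$. By \eqref{eq:which root},
$l=-\eps\lambda(\alpha^\vee)$, that is
\begin{equation}\label{eq:degree}
l+\eps k=\eps m.
\end{equation}

\emph{Restriction to an axis.}
Regard $\nabla_{\cow i}\Phi_\mu=0$ as an ordinary differential equation for $\Psi_\mu$ in $z=Z_i$,
with the other $Z_j$ as parameters. Its coefficients are holomorphic near every point
$z\neq0,1$ of the $Z_i$--axis. So $\Psi_\mu$ continues holomorphically to a neighbourhood of
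the slit axis $U=\IC\setminus[1,\infty)$. Its restriction $p$ to $U$ satisfies
\begin{equation}\label{eq:ODE}
\frac{dp}{dz}=\left(\frac{\mu(\cow i)-\cow i}{z}+\frac{k(1-s_i)}{z-1}\right)p,\qquad p(0)=v_\mu.
\end{equation}
By assumption, $c_\eps\Phi_\mu(h)=s_i\Phi_\mu(s_ih)$ for $h\in C\cap s_iC_i$. Multiply this by
$e^{(\mu+\rho_k)(h)}$, and note that $(\mu+\rho_k)(h-s_ih)=(l+k)\alpha_i(h)$. Keep $\alpha_i(h)$
fixed and let $\Re\alpha_j(h)\to-\infty$ for $j\neq i$. Then $Z(h)$ and $Z(s_ih)$ tend to the points
$z$ and $1/z$ of $U$. Since $Z_i\notin[0,\infty)$ on $C_i$, the continuation used in
\eqref{eq:monodromy} does not cross the slit. We obtain
\begin{equation}\label{eq:functional}
c_\eps\,p(z)=z^{l+k}s_i\,p(1/z),\qquad0<\arg z<2\pi,
\end{equation}
first for $|z|<1$, and then for all such $z$ by analytic continuation.

\emph{Behaviour at $z=1$.}
Since $2k\notin\IZ$, Theorem \ref{ss:Frobenius} applies to \eqref{eq:ODE} at $z=1$. Near that point,
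\[p(z)=G(z)\left(u_++(1-z)^{2k}u_-\right),\]
where $G$ is holomorphic, $G(1)=1$, $s_iu_\pm=\pm u_\pm$, and $(1-z)^{2k}$ is the principal branch
on $U$. For $0<\arg z<2\pi$ we have
\begin{equation}\label{eq:branch}
(1-1/z)^{2k}=q\,z^{-2k}(1-z)^{2k},
\end{equation}
where the constant is found by setting $z=-1$. Substitute these expressions into
\eqref{eq:functional}. The functions $1$ and $(1-z)^{2k}$ are linearly independent over the
holomorphic germs at $1$, so we may compare their coefficients and then set $z=1$. This gives
$c_\eps u_+=u_+$ and $c_\eps u_-=-qu_-$. As $q\neq-1$, it follows that $u_{-\eps}=0$.

\emph{Liouville's theorem.}
Set $r=p$ if $\eps=+$, and $r=(1-z)^{-2k}p$ if $\eps=-$. Then $r$ is holomorphic on $U$ and at
$1$. It solves a linear differential equation whose only finite singularities are $0$ and
$1$, so it is entire. By \eqref{eq:degree} and \eqref{eq:branch}, equation \eqref{eq:functional}
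becomes
\[r(z)=\eps\,z^{\eps m}s_i\,r(1/z).\]
Since $r(0)=v_\mu\neq0$, Liouville's theorem shows that $r$ is a polynomial of degree $\eps m$.
In particular, $\eps m\geq0$.

It remains to exclude the case $\eps=+$, $m=0$. Then $r$ is constant, so $s_iv_\mu=v_\mu$.
Now $s_i$ fixes the generator of $K_\vartheta$ and commutes with $S\h^{s_i}$. It therefore fixes
$v_\mu+v_{s_i\mu}$, and hence also $v_{s_i\mu}$. Applying $s_i\alpha_i^\vee+\alpha_i^\vee s_i=-2k$
to $v_\mu$ and to $v_{s_i\mu}$ gives $l=-k=-l$. Thus $k=0$, contradicting $2k\notin\IZ$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The critical hyperplanes through $x_0=(\lambda,k)$ are indexed by the roots in
$\Sigma^+\sqcup\Sigma^-$. By Proposition \ref{pr:sign M}, $M$ has sign $\eps$ along those indexed
by $\Sigma^\eps$. Parts (1)--(3) now follow from Proposition \ref{pr:sign KI} and Theorem
\ref{th:compare}.

For (4), write $(\lambda',k')=x_0+(\varpi,j)$. Let $N_x$ be the module $M(x+(\varpi,j))$, with the
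action of $Y^\nu$ multiplied by $e^{-2\pi\ii\varpi(\nu)}$. This is a twist by a character of
$P^\vee/Q^\vee$, the centre of $SL_n(\IC)$, and $N$ is a family. Twisting changes neither the $T_i$ nor
the set of weight vectors, and $\mathcal A$ is invariant under the translation. Hence $N$ has sign
$\eps$ along the hyperplanes through $x_0$ indexed by $\Sigma^\eps(\lambda',k')$. The set
$\Sigma^+\sqcup\Sigma^-$ is unchanged by the translation, so the hypothesis gives
$\Sigma^\eps(\lambda',k')=\Sigma^\eps$ for both signs. By Theorem \ref{th:compare},
$N_{x_0}\cong M(\lambda,k)$.\qed

\section{Monodromy in rank one}\label{se:rank1}

In this section, we prove Theorem \ref{th:rank1}. The sets $\Sigma^\pm$ now record which of the
two numbers $k-\lambda$ and $k+\lambda$ lie in $\IZ_{\leq0}$, and which lie in $\IZ_{>0}$.

\subsection{Case 1: $\Sigma^-$ is empty}

Neither of $k\pm\lambda$ is a positive integer, so none of the cases (1)--(3) of Theorem
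\ref{th:rank1} occurs. Theorem \ref{th:main}(1) gives $M(\lambda,k)\cong K(\Theta)$.

\subsection{Case 2: $\Sigma^-$ and $\Sigma^+$ are non--empty}

Since $\Re\lambda\geq0$, this means that $k+\lambda\in\IZ_{>0}$ and $k-\lambda\in\IZ_{\leq0}$. These
are exactly the parameters in cases (1) and (2). The module $M(\lambda,k)$ only depends on
$\vartheta$, and Theorem \ref{th:main}(3) applies to the lift $-\lambda$. Thus
$M(\lambda,k)\cong I(\Lambda^{-1})$.

In case (1), $q=1$ and $\Lambda=\pm1$. Then $Y$ acts on $I(\Lambda^{-1})$ by the scalar $\Lambda$,
and $I(\Lambda^{-1})=(\Lambda,1)\oplus(\Lambda,-1)$. Unlike $K(\Theta)$, this is not cyclic over
$\IC[Y^{\pm1}]$.

In case (2), $q=-1$ and $\Lambda^{-1}=-\Lambda$. On $K(\Theta)$ we have $Y^{-1}=-Y$, so
\eqref{eq:rank1} gives $TY\bfk=Y\bfk$. Thus $T$ is the identity on $K(\Theta)$, which it is not on
$I(-\Lambda)$.

\subsection{Case 3: $\Sigma^-$ is non--empty and $\Sigma^+$ is empty}

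Here $M(\lambda,k)\cong K(\Theta)^-$ by Theorem \ref{th:main}(2), and $q=y^2$ for some
$y\in\{\Lambda,\Lambda^{-1}\}$. If $\lambda\in\frac12+\IZ$, then $q=-1$, so $c_+=c_-$ and
$K(\Theta)^-=K(\Theta)$. The remaining parameters are exactly those of case (3). For these
$-q\neq1$, so the character $(y,-q)$ is a quotient of $K(\Theta)^-$ but not of $K(\Theta)$.\qed

\section{Monodromy in higher rank}\label{se:higher}

In this section, we prove Theorem \ref{th:higher}, and show that the Finkelberg--Ginzburg
conjecture fails in every rank.

\subsection{Two translations}\label{ss:translations}

Let $\lambda\in S$, and let $\pm\beta$ be the elements of $B$ on which $\lambda$ is integral. Some
coordinate of $\beta$ equals $1$, so there is a $\varpi\in P$ with $\varpi(\beta)=1$. The point
\[\lambda^\circ=\lambda-\lambda(\beta)\varpi\in\lambda+P\]
vanishes on $\pm\beta$ and is non--integral on the rest of $B$. It is therefore non--resonant.

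Next, let $k\in\IZ$ and let $\lambda$ be arbitrary. Then $\Sigma^-(\lambda,k)$ consists of the roots
for which $\lambda(\alpha^\vee)$ is an integer less than $k$. By Theorem \ref{th:main}(4),
$M(\lambda,k)$ is equivalent to $M(\lambda,0)$ provided that
\begin{equation}\label{eq:gap}
\lambda(\alpha^\vee)\notin\IZ\cap\bigl[\min(k,0),\max(k,0)\bigr)\qquad\text{for all }\alpha\in R.
\end{equation}

\subsection{Case 1: $\lambda\in S$ is affine $k$--regular}

The set $\Sigma^-$ is empty at both $(\lambda,k)$ and $(\lambda^\circ,k)$, so $M(\lambda,k)$ is equivalent
to $M(\lambda^\circ,k)$. A resonant point outside this case lies on two distinct members of
$\mathcal A$, which proves the assertion about codimension.

\subsection{Case 2: $k\in\IZ$ and $\lambda\in E$}\label{ss:case2}

If $k\geq0$, every real value of $\lambda$ on a coroot has modulus greater than $k$. Thus
\eqref{eq:gap} holds, and $M(\lambda,k)$ is equivalent to $M(\lambda,0)$.

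If $k<0$, then $E=\h^*$ and \eqref{eq:gap} may fail. The following argument covers all $\lambda$
and all $k\in\IZ$. Choose $\mu\in\lambda+P$ such that no $\mu(\alpha^\vee)$ is a non--zero integer, for
instance by moving the real parts of the coordinates of $\lambda$ into $[0,1)$. Then $\exp$ is
injective on $W\mu$. Let $V$ be the twist of $M(\lambda,k)$ by $\exp(\mu-\lambda)$. Since $q=1$, it is a
representation of $W\ltimes P^\vee$, and $V=\bigoplus_{\mu'\in W\mu}V[\exp\mu']$. Let
$\nu\in P^\vee$ act on $V[\exp\mu']$ by
\[\mu'(\nu)+\frac1{2\pi\ii}\log\left(e^{-2\pi\ii\mu'(\nu)}Y^\nu\right),\]
where the logarithm is that of a unipotent operator. These operators commute, are additive
in $\nu$, and are $W$--equivariant. They therefore make $V$ a module over $\Hdeg_0=W\ltimes S\h$.
By \eqref{eq:k=0}, the KZ connection of this module, which has $k=0$, has monodromy $V$.

\subsection{Case 3: $k\in\IZ$ and $\lambda\in S$}

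If \eqref{eq:gap} holds, $M(\lambda,k)$ is equivalent to $M(\lambda,0)$. If not, the element $\beta$ of
\ref{ss:translations} is a coroot, and $l=\lambda(\beta)$ satisfies $|l|<k$ or $|l|\leq-k$. The
integers $l$, $-l$ and $0$ are then all less than $k$, or all at least $k$. Hence
$\Sigma^-(\lambda,k)=\Sigma^-(\lambda^\circ,k)$, and $M(\lambda,k)$ is equivalent to $M(\lambda^\circ,k)$.
This completes the proof of Theorem \ref{th:higher}.\qed

\begin{remark}
The convention that connections with $k=0$ count as non--resonant is only needed in Case 2.
In Case 3, the construction of \ref{ss:case2} with $\mu=\lambda^\circ$ always gives a connection which
is non--resonant in the strict sense of \ref{ss:Frobenius}.
\end{remark}

\subsection{Counterexamples to the conjecture}

\begin{corollary}
For any $n\geq2$, $M(\lambda,k)\not\cong K(\Theta)$ in each of the following cases.
\begin{enumerate}
\item $(\lambda,k)$ is a general point of $D_{\alpha,m}$, with $m>0$.
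\item $k\in\IZ$, and $\lambda\in Q$ is regular and satisfies \eqref{eq:gap}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Choose $\Gamma\in W\Lambda$ with $\Gamma(\alpha_1^\vee)=q$. If the two modules were isomorphic,
Propositions \ref{pr:sign KI} and \ref{pr:sign M} would show that $\phi_1$ is non--zero on the
weight spaces of both $\Gamma$ and $s_1\Gamma$. But $\phi_1^2$ vanishes on them by \eqref{eq:phi}.

(2) The algebra $S\h$ acts semisimply on $K_\vartheta$, with weights in $Q$. By \eqref{eq:k=0},
$P^\vee$ acts trivially on $M(\lambda,0)$, and hence by scalars on $M(\lambda,k)$. But $K(\Theta)$ is
cyclic over $\IC P^\vee$.
\end{proof}

\begin{remark}
For $k\geq0$, part (2) contains \cite[Cor.~9.6]{TLW}. For $k<0$, the hypothesis $\lambda\in E$ made
there cannot replace \eqref{eq:gap}. Indeed, if $|\lambda(\alpha^\vee)|\leq-k$ for all roots $\alpha$,
then $M(\lambda,k)\cong K(\Theta)$ by Theorem \ref{th:main}(1).
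\end{remark}

\end{document}
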